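\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[No Universal Polynomial Isoperimetric Function]{No Universal
Polynomial Isoperimetric Function for Coabelian Subgroups of Products
of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finitely presented Bestvina-Brady group has Dehn function at
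most $n^4$.  We prove that no bound of this kind holds for kernels of
maps from a direct product of free groups to a free abelian group,
even when both groups are fixed: for every $d$ there is an epimorphism
$(F_3)^5 \rightarrow \Z^9$ whose kernel is finitely presented and has
Dehn function at least $n^d$.  This answers a question of Llosa
Isenrich and Tessera, and two questions of Ascari, Bertolotti,
Italiano, Llosa Isenrich and Migliorini.  We also construct kernels
whose Dehn functions are superquadratic but at most $n^{2+\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup is \emph{coabelian} if it is the kernel of a homomorphism
to a free abelian group.  Coabelian subgroups of right-angled Artin
groups supply the basic examples of groups with unusual finiteness
properties, and one would like to know how large their Dehn functions
can be.  For Bestvina-Brady groups there is a complete answer.  Dison
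\cite{Dison1} proved that $n^4$ is a universal upper bound, and Chang,
Garc\'ia-Mej\'ia and Migliorini \cite{CGM} showed that the Dehn
function is always one of $n$, $n^2$, $n^3$ and $n^4$.

Dison \cite{Dison2} went on to ask whether the finitely presented
subgroups of direct products of free groups also obey a universal
polynomial bound.  Llosa Isenrich and Tessera \cite{LT} showed that
they do not, by finding a subgroup of a product of $m$ free groups
with Dehn function $\succeq n^m$.  Their examples need an unbounded
number of factors, and nilpotent quotients of unbounded class.  Three
forms of the problem therefore remained.  Is there a universal
polynomial bound for coabelian subgroups \cite[Question~4]{LT}?  Is
there one for each fixed number of factors
\cite[Question~1.4]{ABILM1}?  Is there one if, in addition, the
subgroups are required to be of type $\mc{F}_k$
\cite[Question~1.5]{ABILM1}?  Ascari, Bertolotti, Italiano, Llosa
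Isenrich and Migliorini \cite{ABILM1} gave positive evidence by
proving the bound $n^9$ for three factors, and more generally for
subgroups of type $\mc{F}_{m-1}$ in a product of $m \geq 3$ factors.
The largest lower bound in the literature for a coabelian subgroup
appears to be $n^4$ \cite{ABILM2}.  We answer all three questions in
the negative.  Write $F_r$ for the free group of rank $r$.

\begin{thm} \label{thm1}
  Let $d \geq 2$.
  \begin{enumerate}
    \item There is an epimorphism $(F_3)^5 \rightarrow \Z^9$ whose
    kernel $K$ is finitely presented and has Dehn function
    $\delta_K(n) \succeq n^d$.
    \item For every $k \geq 2$, the group $(F_2)^{k(2k-1)}$ has a
    coabelian subgroup $K$ of type $\mc{F}_k$ with $\delta_K(n)
    \succeq n^d$.
  \end{enumerate}
\end{thm}

Each of these groups does have a polynomial isoperimetric function.
Consequently the finitely presented kernels of epimorphisms $(F_3)^5
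\rightarrow \Z^9$ have infinitely many different Dehn functions, and
fall into infinitely many quasi-isometry classes.  Together with
\cite{ABILM1}, the theorem decides whether there is a universal
polynomial bound for every number of factors other than four.  We do
not settle that case.

The other feature of the Bestvina-Brady classification, that the
exponents are integers, also fails for products of free groups.

\begin{thm} \label{thm2}
  For every $\epsilon > 0$ there is a finitely presented coabelian
  subgroup $K$ of $(F_2)^{4096}$ such that $\delta_K(n) \preceq
  n^{2+\epsilon}$ and $\delta_K(n)/n^2 \rightarrow \infty$.
\end{thm}

As far as we know, these are the first residually free groups whose
Dehn functions have been shown not to be integer powers of $n$.

Both theorems come from varying the kernel in a Grassmannian.  The
main new tool is a weighted count $\Sq(f,g)$ of the disjoint
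quadrilaterals in a disc across which two functions $f$ and $g$ vary
in complementary directions.  We show that this count is approximately
bilinear.  Near certain degenerate points of the Grassmannian it
follows that large quadrilaterals in a van Kampen diagram force very
many small ones.  Such quadrilaterals are the essential families of
dimension theory, and the underlying qualitative question, whether
dimension is detected by projections to coordinate planes, goes back
to Chogoshvili.  See \cite{Sternfeld} for a counterexample among
general compacta and \cite{DLR} for positive results on discs.  Our
upper bounds use Gromov's method of repeatedly subdividing loops
\cite[5.F]{Gromov}.  The lower bound in Theorem~\ref{thm2} follows the
strategy, based on limits of integral currents, that Wenger
\cite{Wenger} used for nilpotent groups.

The paper is arranged as follows.  Section~\ref{sec2} fixes notation,
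introduces $\Sq$ and establishes its properties.  In
Section~\ref{sec3} we derive a general lower bound for the Dehn
functions of coabelian subgroups, and in Section~\ref{sec4} an upper
bound which is stable under perturbation.  Theorem~\ref{thm1} is
deduced in Section~\ref{sec5} and Theorem~\ref{thm2} in
Section~\ref{sec6}.

\section{Filling Functions} \label{sec2}

\subsection{Area Functions}

We refer to \cite{Bridson} for background.  Given a finite
presentation of a group $K$, the \emph{area} $\Area(w)$ of a
null-homotopic word $w$ is the least number of $2$-cells in a van
Kampen diagram for $w$.  The \emph{Dehn function} $\delta_K(n)$ is the
greatest area of a null-homotopic word of length at most $n$.  We
write $f \preceq g$ if $f(n) \leq Cg(Cn+C) + Cn + C$ for some constant
$C$.  Up to the resulting equivalence, $\delta_K$ is independent of
the presentation and is a quasi-isometry invariant.  Any $f$ with
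$\delta_K \preceq f$ is an \emph{isoperimetric function} for $K$.

\subsection{Coabelian Subgroups}

Throughout, $G = G_1 \times \dots \times G_m$ is a product of $m \geq
2$ finitely generated non-abelian free groups, each with a chosen
basis.  Let $X$ be the product of their Cayley trees, with its
piecewise Euclidean metric.  Put $A_l = H_1(G_l; \R)$ and $A =
\bigoplus A_l$, and declare the chosen generators to be orthonormal in
$A$.  The abelianisation map extends to a $1$-Lipschitz map $\ab : X
\rightarrow A$ which is affine on cubes.  By composing with $\ab$ we
regard each $\xi \in A^*$ as a function on $X$.  If $\xi \in A_l^*$
then this function factors through the $l$-th tree.

The coabelian subgroups of $G$ are the groups
\[K_B = \{g \in G \, : \, \ab(g) \in B\},\]
where $B$ is a rational subspace of $A$.  The quotient $G/K_B$ is free
abelian of rank $\dim A - \dim B$.  Call $B$ \emph{$k$-surjective} if
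it projects onto the sum of any $k$ of the $A_l$.  This is an open
condition on $B$.  For rational $B$ it implies that $K_B$ projects
onto a subgroup of finite index in the product of any $k$ of the
$G_l$.  We therefore have the following case of the virtual surjection
theorem, proved in \cite{BHMS} for $k=2$ and in \cite[Theorem~1.3]{CS}
in general.

\begin{thm} \label{thmVS}
  If $2 \leq k \leq m$ and $B$ is rational and $k$-surjective, then
  $K_B$ is of type $\mc{F}_k$.  In particular it is finitely
  presented.
\end{thm}

Let $D$ be a piecewise linear (PL) disc.  The area $\Area(u)$ of a PL
map $u : D \rightarrow X$ is its Euclidean area, counted with
multiplicity.  Both of our lower bounds use the following test words.

\begin{lem} \label{lemTest}
  Let $B$ be rational and $2$-surjective.  There exist a finite
  presentation of $K_B$, null-homotopic words $w_n$ of length $8n+4$,
  unit vectors $\xi_1, \xi_2 \in A^*$ and positive integers $C,
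  \kappa$ with the following property.  For each $n \geq 1$ there are
  a PL map $u : D \rightarrow X$ and $1$-Lipschitz PL functions
  $\sigma_1, \sigma_2 : X \rightarrow [0, \kappa n]$ such that:
  \begin{enumerate}
    \item $\Area(u) \leq C \Area(w_n)$, and $u|_{\partial D}$ is a
    loop through $1$ of length at most $Cn$;
    \item $\ab(u(D))$ lies within distance $C$ of $B$;
    \item $\sigma_i = \xi_i$ at every point where $\sigma_i$ is not an
    integer;
    \item $\partial D$ is the union of four consecutive arcs on which,
    respectively, $\sigma_2 u = 0$, $\sigma_1 u = \kappa n$, $\sigma_2
    u = \kappa n$ and $\sigma_1 u = 0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $i = 1, 2$ let $a_i, b_i$ be distinct basis elements of $G_i$,
  and let $\xi_i$ be the coordinate dual to $a_i$.  For some $\kappa
  \geq 1$ there are $x_1, x_2 \in K_B$ whose first two coordinates are
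  $(a_1^\kappa, 1)$ and $(1, a_2^\kappa)$.  Choose a finite
  presentation of $K_B$ whose generators include the $x_i$ and the
  elements $t_i = b_i a_i b_i^{-1} a_i^{-1}$, and set
  \[w_n = [x_1^n t_1 x_1^{-n}, \, x_2^n t_2 x_2^{-n}].\]
  The element $x_i^n t_i x_i^{-n}$ lies in $G_i$, so $w_n$ is
  null-homotopic.

  Since $X$ is simply connected, the inclusion of $K_B$ extends to an
  equivariant PL map from the Cayley $2$-complex of $K_B$ to $X$ which
  sends edges to shortest edge paths.  A least-area van Kampen diagram
  for $w_n$ gives a PL map from $D$ to the Cayley $2$-complex, and we
  let $u$ be the composite.  There are finitely many orbits of cells,
  so (i) and (ii) hold.

  Define $\sigma_i$ by projecting to the $i$-th tree and then to the
  nearest point of the segment $[1, a_i^{\kappa n}]$, identified with
  $[0, \kappa n]$.  This gives (iii).  Along the first and third of
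  the four subwords making up the commutator, the second coordinate is
  constant; along the other two, the first coordinate is constant.
  The reduced word for $x_i^n t_i x_i^{-n}$ begins with $a_i^{\kappa
  n}$, and (iv) follows.
\end{proof}

\subsection{Squares and Triangles}

We now come to the new invariant.  Fix a real number $d \geq 2$.  In
this subsection all discs are PL and all functions on them are PL and
real-valued.  By a \emph{continuum} we mean a non-empty compact
connected subpolyhedron.  The oscillation $\osc f$ of a function on a
continuum is the length of its image.

\begin{defn} \label{defSq}
  Let $f$ and $g$ be functions on $D$ and let $s > 0$.

  An \emph{$(f,g)$-square of size $s$} is a disc in $D$ whose boundary
  is divided into consecutive arcs $\alpha_0, \beta_0, \alpha_1,
  \beta_1$ such that the intervals $f(\alpha_0)$ and $f(\alpha_1)$ are
  at distance at least $s$, and so are $g(\beta_0)$ and $g(\beta_1)$.

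  An \emph{$(f,g)$-triangle of size $s$} is a disc in $D$ whose
  boundary is divided into arcs $\alpha, \beta, \gamma$ such that the
  intervals $f(\alpha) + g(\beta)$ and $(f+g)(\gamma)$ are at distance
  at least $s$.

  Define $\Sq(f,g)$ to be the supremum of $\sum s_i^d$ over all finite
  families of $(f,g)$-squares, of sizes $s_i$, with disjoint
  interiors.  Define $\Tri(f,g)$ in the same way using triangles.
\end{defn}

To find squares and triangles it is enough to find continua in the
right position.

\begin{lem} \label{lemExtract}
  Suppose that four (or three) continua in a disc $Q \subseteq D$
  satisfy the distance conditions of Definition~\ref{defSq}, and that
  cyclically consecutive ones intersect.  Then $Q$ contains an
  $(f,g)$-square (or triangle) of size $s$.
\end{lem}

\begin{proof}
  Triangulate $Q$ so that the continua are subcomplexes.  Take a
  shortest closed edge path which is a concatenation of one path in
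  each continuum, in cyclic order.  In the first case opposite
  continua are disjoint, and in the second the three continua have no
  common point, so none of the paths is constant.  By minimality each
  is embedded and consecutive ones meet only at their common endpoint.
  Thus the closed path is embedded, and it bounds the required disc.
\end{proof}

A \emph{leaf} of a function $h$ on a disc $Q$ is a component of a
level set of $h$ in $Q$.  Collapsing each leaf to a point gives a map
$\pi$ from $Q$ onto a finite graph, the Reeb graph of $h$, to which
$h$ descends.  The fibres of $\pi$ are connected and $Q$ is simply
connected, so this graph is a tree.  The preimage of a segment of the
tree is a continuum.

\begin{lem} \label{lemLeaf}
  Let $h$ be a function on a disc $Q$.
  \begin{enumerate}
    \item If three continua in $Q$ intersect pairwise, then some leaf
    meets all three.
  \end{enumerate}
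  Suppose further that $\partial Q$ is divided into consecutive arcs
  $\alpha_0, \beta_0, \alpha_1, \beta_1$.
  \begin{enumerate}
    \setcounter{enumi}{1}
    \item If $h < c$ on $\alpha_0$ and $h > c$ on $\alpha_1$, then
    some leaf at level $c$ meets $\beta_0$ and $\beta_1$.  It contains
    a properly embedded arc joining them.
    \item Let $t > 0$.  Either there are two leaves, each meeting
    $\beta_0$ and $\beta_1$, whose levels differ by at least $t$, or
    there is a continuum meeting $\alpha_0$ and $\alpha_1$ on which
    $\osc h < t$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Three pairwise intersecting subtrees of a tree have a common point,
  which proves (i).  If $\pi(\alpha_0)$ meets $\pi(\alpha_1)$ then one
  leaf meets both arcs, so (ii) is vacuous and (iii) holds.  Otherwise
  let $J$ be the shortest segment joining these two subtrees.  It is
  contained in both $\pi(\beta_0)$ and $\pi(\beta_1)$.  In (ii), $h$
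  takes the value $c$ on $J$.  The corresponding leaf misses
  $\alpha_0$ and $\alpha_1$, so a shortest edge path in it from
  $\beta_0$ to $\beta_1$ is properly embedded.  In (iii), either $h$
  varies by at least $t$ on $J$, or $\pi^{-1}(J)$ is the required
  continuum.
\end{proof}

\begin{lem} \label{lemBasic}
  Let $f$ and $g$ be functions on $D$.
  \begin{enumerate}
    \item $\Sq(f,g) = \Sq(g,f)$.  For $t \in \R$ we have $\Sq(tf,tg) =
    |t|^d \Sq(f,g)$ and $\Sq(tf,g) \leq \max\{1,|t|\}^d \Sq(f,g)$.
    \item $\Sq(f,g) \leq (\osc f)^{d-2} \int_D |df \wedge dg|$, and
    $\Tri(f,g)$ is finite.
    \item If $f$ and $g$ factor through the same continuous map from
    $D$ to a tree, then $\Sq(f,g) = 0$.  In particular $\Sq(f,f) = 0$.
    \item $\Sq(f,g) \leq M^{-1} \Sq(Mf, g)$ for every positive integer
    $M$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (i) is immediate from the definition.

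  For (ii), consider the map $(f,g) : D \rightarrow \R^2$.  It sends
  the four sides of a square of size $s$ into the four closed
  half-planes which surround some Euclidean square of side $s$.  The
  image of the boundary therefore has winding number $\pm 1$ about
  every interior point of that Euclidean square.  So the integral of
  $|df \wedge dg|$ over the square is at least $s^2$; also $s \leq
  \osc f$.  Similarly the integral over a triangle of size $s$ is at
  least $s^2/2$, and $s \leq \osc f + \osc g$.

  For (iii), the images of the four sides of a square would be
  subtrees.  If those of $\alpha_0$ and $\alpha_1$ are disjoint, then
  the segment between them lies in those of $\beta_0$ and $\beta_1$.
  So some pair of opposite sides have intersecting images, contrary to
  the definition.

  For (iv), take an $(f,g)$-square of size $s$.  After changing the
  sign of $f$ and adding a constant, we may assume that $Mf \leq 0$ on
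  $\alpha_0$ and $Mf \geq Ms$ on $\alpha_1$.  Using
  Lemma~\ref{lemLeaf}(ii) repeatedly, cut the square along arcs from
  $\beta_0$ to $\beta_1$ on which $Mf$ equals $s, 2s, \ldots, (M-1)s$.
  Each of the $M$ pieces is an $(Mf,g)$-square of size $s$.
\end{proof}

\begin{lem} \label{lemTri}
  $\Tri(f,g) \leq 3(4d)^d \Sq(f,g)$.
\end{lem}

\begin{proof}
  Let $0 < t < s$.  We claim that a triangle of size $s$ contains
  either a square of size $t$, or two triangles of size $s-t$ with
  disjoint interiors.

  After replacing $(f,g)$ by $(-f,-g)$ if necessary and adding
  constants, we have $f \leq 0$ on $\alpha$, $g \leq 0$ on $\beta$ and
  $f + g \geq s$ on $\gamma$.  At the corner $\beta \cap \gamma$ we
  have $f \geq s$.  Apply Lemma~\ref{lemLeaf}(ii) to $\alpha$ and a
  short boundary arc around this corner.  We obtain a properly
  embedded arc $\alpha'$ from $\beta$ to $\gamma$ on which $f = t$.
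  It cuts off a triangle of size $s - t$.  What remains is a disc $Q$
  with sides $\alpha, \beta', \alpha', \gamma'$, where $\beta'
  \subseteq \beta$ and $\gamma' \subseteq \gamma$.

  Now apply Lemma~\ref{lemLeaf}(iii) to $g$ on $Q$.  If two leaves
  joining $\alpha$ to $\alpha'$ have levels differing by at least $t$,
  then $Q$ contains a square of size $t$ by Lemma~\ref{lemExtract}.
  Otherwise there is a continuum $\mu$ meeting $\beta'$ and $\gamma'$
  on which $\osc g < t$, and hence $g < t$.  Lemma~\ref{lemExtract},
  applied to $\alpha$, $\beta' \cup \mu$ and $\gamma'$, then gives a
  triangle of size $s-t$ in $Q$.  This proves the claim.

  Given a family of triangles of sizes $s_i$ with disjoint interiors,
  apply the claim with $t_i = s_i/(4d)$.  The triangles for which the
  first alternative holds contribute at most $(4d)^d \Sq(f,g)$ to
  $\sum s_i^d$.  Since $2(1 - \frac{1}{4d})^d \geq \frac32$, the others
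  contribute at most $\frac23 \Tri(f,g)$.  Thus
  \[\Tri(f,g) \leq (4d)^d \Sq(f,g) + \tfrac23 \Tri(f,g),\]
  and the lemma follows because $\Tri(f,g)$ is finite.
\end{proof}

The next result is the approximate bilinearity mentioned in the
introduction.  What matters is that the last coefficient can be made
arbitrarily small.

\begin{prop} \label{propSum}
  Put $C_d = 3(16d)^d$.  For all functions $f, g, h$ on $D$ and every
  positive integer $M$,
  \[\Sq(f+g, h) \leq C_d M^{d-1} \big( \Sq(f,h) + \Sq(g,h) \big) +
  \frac{C_d}{M} \Sq(f,g).\]
\end{prop}

\begin{proof}
  Let $Q$ be an $(f+g,h)$-square of size $s$, with sides $\alpha_0,
  \beta_0, \alpha_1, \beta_1$.  Suppose that it contains no
  $(f,h)$-square and no $(g,h)$-square of size $s/4$.  By
  Lemmas~\ref{lemLeaf}(iii) and~\ref{lemExtract} there are continua
  $\mu$ and $\nu$ in $Q$, each meeting $\alpha_0$ and $\alpha_1$, with
  $\osc f < s/4$ on $\mu$ and $\osc g < s/4$ on $\nu$.

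  We may arrange that $\mu$ meets $\nu$.  Indeed, by
  Lemma~\ref{lemLeaf}(i) some leaf $\lambda$ of $f$ in $Q$ meets each
  of $\nu$, $\alpha_0$ and $\mu \cup \alpha_1$.  If $\lambda$ meets
  $\alpha_1$ then replace $\mu$ by $\lambda$, and otherwise replace it
  by $\mu \cup \lambda$.

  The interval $f(\mu) + g(\nu)$ has length less than $s/2$, so it is
  at distance at least $s/4$ from $(f+g)(\alpha_i)$ for some $i$.
  Applying Lemma~\ref{lemExtract} to $\mu$, $\nu$ and $\alpha_i$, we
  find an $(f,g)$-triangle of size $s/4$ in $Q$.  Summing over a
  family of squares gives
  \[\Sq(f+g,h) \leq 4^d \big( \Sq(f,h) + \Sq(g,h) + \Tri(f,g) \big).\]
  With Lemma~\ref{lemTri}, this proves the case $M = 1$.  In general,
  that case and Lemma~\ref{lemBasic}(iv) and (i) give
  \[\Sq(f+g,h) \leq \frac{\Sq(f+g, Mh)}{M} \leq \frac{C_d}{M} \big(
  M^d \Sq(f,h) + M^d \Sq(g,h) + \Sq(f,g) \big). \qedhere\]
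\end{proof}

\section{Lower Bounds for Coabelian Subgroups} \label{sec3}

In this section we isolate a condition of linear algebra on a subspace
$B_0 \leq A$ which forces the groups $K_B$, for $B$ near $B_0$, to
have large Dehn functions.  Nearness always refers to the Grassmannian
of subspaces of $A$ of dimension $\dim B_0$.

\begin{defn} \label{defCrit}
  A relation $\sim$ on a real vector space is \emph{bilinear} if it is
  reflexive and symmetric and, for each $\eta$, the set $\{\xi \, : \,
  \xi \sim \eta\}$ is a linear subspace.

  Given a subspace $B_0 \leq A$, let $U_l \leq B_0^*$ be the image of
  $A_l^*$ under restriction.  We call $B_0$ \emph{critical} if the
  following holds: whenever $\sim$ is a bilinear relation on $B_0^*$
  such that $\xi \sim \eta$ for all $l$ and all $\xi, \eta \in U_l$,
  we have $\xi \sim \eta$ for all $\xi, \eta \in B_0^*$.
\end{defn}

\begin{thm} \label{thmLower}
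  Let $B_0$ be critical and let $d \geq 2$.  Then $\delta_{K_B}(n)
  \succeq n^d$ for every rational $2$-surjective subspace $B$
  sufficiently near $B_0$.
\end{thm}

Given a PL map $u : D \rightarrow X$ and $\xi, \eta \in A^*$, write
$\Sq_u(\xi, \eta)$ for $\Sq(\xi u, \eta u)$.  For a subspace $V \leq
A^*$ put
\[\Sq_u(V) = \sup \{ \Sq_u(\xi, \eta) \, : \, \xi \in V, \ \eta \in
A^*, \ |\xi| \leq 1, \ |\eta| \leq 1 \}.\]
This is finite by Lemma~\ref{lemBasic}(ii).  Let $B^\perp \leq A^*$
denote the annihilator of $B$.

\begin{prop} \label{propMain}
  Let $B_0$ be critical and let $d \geq 2$.  There is a constant $C'$
  such that $\Sq_u(A^*) \leq C' \Sq_u(B^\perp)$ for every $B$
  sufficiently near $B_0$ and every PL map $u : D \rightarrow X$.
\end{prop}

\begin{proof}
  Otherwise there are subspaces $B_j \rightarrow B_0$ and maps $u_j$
  such that $S_j = \Sq_{u_j}(A^*)$ exceeds $j \Sq_{u_j}(B_j^\perp)$.
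  In particular $S_j > 0$.  Choose $\xi_j$ and $\eta_j$ in the unit
  ball of $A^*$ with
  \begin{equation} \label{eqnHalf}
    \Sq_{u_j}(\xi_j, \eta_j) \geq S_j/2.
  \end{equation}
  After passing to a subsequence, $\xi_j \rightarrow \xi$ and $\eta_j
  \rightarrow \eta$.

  Define a relation on the vector space of bounded sequences in $A^*$
  by
  \[(\phi_j) \sim (\psi_j) \quad \Longleftrightarrow \quad
  \Sq_{u_j}(\phi_j, \psi_j)/S_j \rightarrow 0.\]
  By homogeneity, the ratio on the right is at most $\max\{|\phi_j|,
  |\psi_j|\}^d$.  Parts (i) and (iii) of Lemma~\ref{lemBasic} show
  that $\sim$ is symmetric, reflexive and preserved by scalar
  multiplication in either variable.  If $(\phi_j)$ and $(\phi'_j)$
  are both related to $(\psi_j)$, then Proposition~\ref{propSum} gives
  \[\limsup_j \frac{\Sq_{u_j}(\phi_j + \phi_j', \psi_j)}{S_j} \leq
  \frac{C_d}{M} \sup_j \max\{|\phi_j|, |\phi'_j|\}^d\]
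  for every $M$.  Hence $(\phi_j + \phi'_j) \sim (\psi_j)$, and $\sim$
  is bilinear.

  Two kinds of sequence are related to every bounded sequence.  The
  first are the bounded sequences with $\phi_j \in B_j^\perp$, by the
  choice of $u_j$.  The second are the sequences tending to $0$.  For
  these, given $M$, we eventually have $|M\phi_j| \leq 1$, and then
  Lemma~\ref{lemBasic}(iv) bounds the ratio by $\max\{1,
  |\psi_j|\}^d/M$.

  A constant sequence in $B_0^\perp$ is the sum of one sequence of
  each kind.  So the restriction of $\sim$ to constant sequences
  descends to a bilinear relation on $A^*/B_0^\perp = B_0^*$.  Any two
  elements of $U_l$ are related, by Lemma~\ref{lemBasic}(iii).  Since
  $B_0$ is critical, the constant sequences $(\xi)$ and $(\eta)$ are
  related.  Adding sequences which tend to $0$, we obtain $(\xi_j)
  \sim (\eta_j)$.  This contradicts \eqref{eqnHalf}.
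\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLower}]
  Let $B$ be rational, $2$-surjective and near enough to $B_0$ for
  Proposition~\ref{propMain} to apply.  Take $n \geq 2$ and adopt the
  notation of Lemma~\ref{lemTest}.

  By Lemmas~\ref{lemTest}(iv) and~\ref{lemLeaf}(ii), the function
  $\sigma_1 u$ has leaves at levels $\frac12$ and $\kappa n - \frac12$
  joining one pair of opposite sides of $D$.  Likewise $\sigma_2 u$
  has leaves at these levels joining the other pair.  As $D$ is a
  disc, each of the first two leaves meets each of the second two.  By
  Lemmas~\ref{lemTest}(iii) and~\ref{lemExtract}, $D$ contains a
  $(\xi_1 u, \xi_2 u)$-square of size $\kappa n - 1$.  Thus
  $\Sq_u(A^*) \geq (n-1)^d$.

  On the other hand, if $\zeta$ lies in the unit ball of $B^\perp$
  then $\osc(\zeta u) \leq 2C$ by Lemma~\ref{lemTest}(ii).
  Lemma~\ref{lemBasic}(ii) now gives
  \[(n-1)^d \leq C' \Sq_u(B^\perp) \leq C' (2C)^{d-2} \Area(u) \leq
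  C' C (2C)^{d-2} \Area(w_n).\]
  The constants do not depend on $n$, and $w_n$ has length $8n+4$.
\end{proof}

\section{Isoperimetric Functions for Nearby Kernels} \label{sec4}

In this section $B_0 \leq A$ is rational and $2$-surjective.  Let
$\wh{G}_l$ be the free product of $G_l$ with a free group on two new
letters $c_l, c_l'$, and put $\wh{G} = \prod \wh{G}_l$.  Extend $\ab$
to a homomorphism $\wh{G} \rightarrow A$ by sending the new letters to
$0$, and let $\wh{K} \leq \wh{G}$ be the preimage of $B_0$.  This
group is finitely presented, by Theorem~\ref{thmVS} applied to
$\wh{G}$.  We shall use a bounded piece of $\wh{K}$ as a model for
$K_B$ at all large scales.  A bounded piece cannot distinguish $B_0$
from a nearby subspace $B$, so the resulting estimate survives
perturbation.

\begin{thm} \label{thmUpper}
  \mbox{}
  \begin{enumerate}
    \item $K_{B_0}$ has a polynomial isoperimetric function.
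    \item Suppose that $\wh{K}$ is undistorted in $\wh{G}$ and that
    $\delta_{\wh{K}}(n) \preceq n^2$.  Given $\epsilon > 0$, every
    rational $B$ sufficiently near $B_0$ satisfies $\delta_{K_B}(n)
    \preceq n^{2+\epsilon}$.
  \end{enumerate}
\end{thm}

Distances are measured in the word metrics of $G$ and $\wh{G}$.  An
\emph{$h$-chain} is a finite sequence whose consecutive terms are at
distance at most $h$.  The letter $C$ denotes constants, not always
the same, which depend only on $G$ and $B_0$.

\begin{lem} \label{lemModel}
  Let $h \geq 1$ and $L \geq 2$ be integers and let $1 = z_0, \ldots,
  z_L$ be an $h$-chain in $G$.  There are elements $1 = \wh{z}_0,
  \ldots, \wh{z}_L$ of $\wh{G}$, with $\wh{z}_L = 1$ if $z_L = 1$, and
  an $h$-Lipschitz map $\rho : \wh{G} \rightarrow G$ with $\rho(1) =
  1$, such that:
  \begin{enumerate}
    \item $|\ab(\rho(g)) - h \ab(g)| \leq Ch$ for all $g \in \wh{G}$;
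    \item $\wh{z}_i$ and $\wh{z}_{i+1}$ are joined by an edge path of
    length at most $C \log L$ whose vertices are mapped by $\rho$ to
    within $Ch$ of $z_i$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The construction is made one coordinate at a time, so we may work
  with a single free factor, and new letters $c, c'$.  Let $Y$ be the
  set of those prefixes of the reduced words $z_i$ whose length is
  divisible by $h$.  Each step of the chain contributes at most one
  new prefix, so $|Y| \leq L+1$.  Make $Y$ into a tree with root $1$,
  in which the parent $y^-$ of $y$ is obtained by deleting the last
  $h$ letters.

  Assign to the elements $y \neq 1$ of $Y$ distinct positive words
  $u_y$ in $c, c'$, all of length $\lceil \log_2 L \rceil$.  Let
  $p(y)$ be an integer vector nearest to $\ab(y)/h$.  Let $v_y$ be a
  shortest word in the original generators with $\ab(v_y) = p(y) -
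  p(y^-)$; its length is at most $C$.  Define $\iota(1) = 1$ and
  $\iota(y) = \iota(y^-) u_y v_y$.  These words are reduced,
  $\ab(\iota(y)) = p(y)$, and $\iota(y)$ is a prefix of $\iota(y')$
  exactly when $y$ is a prefix of $y'$.

  The prefixes of the words $\iota(y)$ span a subtree $\wh{Y}$ of the
  Cayley tree.  For a vertex $g$ of $\wh{Y}$ set $\rho(g) = y$, where
  $\iota(y)$ is the longest prefix of $g$ lying in $\iota(Y)$.  Then
  $|\ab(g) - p(y)| \leq C$, so (i) holds on $\wh{Y}$.  Extend $\rho$
  outwards from $\wh{Y}$, one edge at a time, by $\rho(ga^{\pm1}) =
  \rho(g) a^{\pm h}$ if $a$ is an original generator and
  $\rho(ga^{\pm1}) = \rho(g)$ if $a$ is a new one.  The result is
  $h$-Lipschitz, and these steps do not change $\ab(\rho(g)) -
  h\ab(g)$.

  Finally let $y_i$ be the longest prefix of $z_i$ in $Y$ and put
  $\wh{z}_i = \iota(y_i)$.  The vertices $y_i$ and $y_{i+1}$ are at
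  most two edges apart in the tree $Y$, so the geodesic from
  $\wh{z}_i$ to $\wh{z}_{i+1}$ satisfies (ii).
\end{proof}

Fix a finite presentation of $\wh{K}$.  Let $\Delta(n)$ be the
greatest length, in its generators, of an element of $\wh{K}$ whose
length in $\wh{G}$ is at most $n$.  By a \emph{filling} of a closed
chain in $K_B$ we mean a van Kampen diagram for it over the full
simplicial $2$-complex with vertex set $K_B$.  The \emph{mesh} of a
filling is the greatest distance in $G$ between adjacent vertices.

\begin{lem} \label{lemDivide}
  There are positive integers $C_1, C_2$, depending only on $G$ and
  $B_0$, with the following property.  Let $L \geq 2$ be an integer,
  let $B$ be rational and sufficiently near $B_0$ in terms of $L$, and
  let $h$ be an integer which is sufficiently large in terms of $B$.
  \begin{enumerate}
    \item Any two points of $K_B$ at distance at most $Lh$ are joined
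    by a $C_1h$-chain in $K_B$ with at most $P(L) = \Delta(CL \log L)
    + 1$ steps.
    \item Any closed $h$-chain in $K_B$ with at most $L$ steps has a
    filling of mesh at most $C_2 h$ with at most $Q(L) = C
    \delta_{\wh{K}}(CL \log L) + CL \log L$ triangles.
  \end{enumerate}
\end{lem}

\begin{proof}
  The integer points of $B$ are cocompact in $B$, and we take $h$ so
  large that they are $h$-dense.  Then an element $z \in G$ with
  $\ab(z)$ within $Ch$ of $B$ is itself within $Ch$ of $K_B$.
  Similarly, $g \in \wh{G}$ is within $C$ of $\wh{K}$ if $\ab(g)$ is
  within $C$ of $B_0$.

  All the elements of $\wh{G}$ used below lie in a ball whose radius
  depends only on $G$, $B_0$ and $L$.  We take $B$ so near to $B_0$
  that, for $g$ in this ball, the distances from $\ab(g)$ to $B$ and
  to $B_0$ differ by at most $1$.  For such $g$,
  Lemma~\ref{lemModel}(i) has two consequences.
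  \begin{itemize}
    \item[(a)] If $\rho(g)$ is within $Ch$ of $K_B$, then $g$ is
    within $C$ of $\wh{K}$.
    \item[(b)] If $g \in \wh{K}$, then $\rho(g)$ is within $Ch$ of a
    point $\rho'(g) \in K_B$.
  \end{itemize}

  For (i), translate so that the two points are $1$ and $z$.  Apply
  Lemma~\ref{lemModel} to an $h$-chain with $L$ steps along a geodesic
  between them.  By (a), $\wh{z}_L$ is within $C$ of some $g \in
  \wh{K}$, and $g$ has length at most $CL \log L$ in $\wh{G}$.  Join
  $1$ to $g$ by a geodesic in the Cayley graph of $\wh{K}$, apply
  $\rho'$ to its vertices, taking $\rho'(1) = 1$, and append $z$.

  For (ii), translate so that the chain is based at $1$, and repeat
  points so that it has $L$ steps.  Lemma~\ref{lemModel} gives an edge
  loop in $\wh{G}$ of length at most $CL \log L$.  By (a) it stays
  within $C$ of $\wh{K}$.  It is therefore tracked, at distance at
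  most $C$, by a loop of length at most $CL \log L$ in the Cayley
  graph of $\wh{K}$.  Take a least-area van Kampen diagram for this
  loop, triangulate its $2$-cells and apply $\rho'$ to its vertices.
  The result has mesh at most $Ch$.  By Lemma~\ref{lemModel}(ii) its
  boundary tracks the original chain at distance at most $Ch$, so the
  two are joined by an annulus of at most $CL \log L$ triangles of
  diameter at most $Ch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUpper}]
  Fix an integer $\lambda \geq 2$ and put
  \[L = \lambda C_1 C_2, \qquad N = \max\{\lambda^2, Q(3P(L))\},
  \qquad e = \log N / \log \lambda \geq 2.\]
  Let $B$ be rational, $2$-surjective and near enough to $B_0$ for
  Lemma~\ref{lemDivide} to apply to both $L$ and $3P(L)$.  We show
  that $\delta_{K_B}(n) \preceq n^e$.  Fix a finite presentation of
  $K_B$.  Let $h_0$ be large enough for the lemma and at least the
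  length in $G$ of each generator, and put $h_j = \lambda^j h_0$.

  A null-homotopic word of length at most $n = 2^p$ gives a closed
  $h_0$-chain with $n$ steps.  Repeated bisection produces a filling
  with at most $2^i$ triangles of diameter at most $2^{-i} n h_0$, for
  each $i = 0, \ldots, p$.  We refine this filling in stages indexed
  by $j$, starting from a large value and ending with $j = 0$.

  At the start of stage $j$ the mesh is at most $C_1 C_2 h_{j+1} =
  Lh_j$.  Replace each edge longer than $C_1 h_j$ by a chain given by
  Lemma~\ref{lemDivide}(i).  The boundary of a triangle containing
  such an edge becomes a closed $C_1 h_j$-chain with at most $3P(L)$
  steps.  Fill it, using Lemma~\ref{lemDivide}(ii), with at most $N$
  triangles.  Leave all other triangles alone.  The mesh is now at
  most $C_1 C_2 h_j$, and the boundary chain is unchanged.

  An original triangle of diameter at most $th_0$, where $t \geq 1$,
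  is untouched at every stage with $\lambda^j \geq t$.  So it is
  eventually replaced by at most $N^{1 + \log_\lambda t} = Nt^e$
  triangles.  The final filling therefore has at most
  \[\sum_{i=0}^p 2^i N (2^{-i} n)^e \leq 2N n^e\]
  triangles, each of diameter at most $C_1 C_2 h_0$.  There are
  finitely many $K_B$-orbits of such triangles, so $\delta_{K_B}(n)
  \preceq n^e$.

  Taking $B = B_0$ and $\lambda = 2$ proves (i).  Under the hypotheses
  of (ii) we have $P(L) = O(L \log L)$ and $Q(L) = O(L^2 \log^2 L)$.
  Hence $N = O(\lambda^2 \log^4 \lambda)$, and $e < 2 + \epsilon$ for
  large $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm1}} \label{sec5}

It remains to find critical subspaces.  Suppose that $E$ is a real
vector space spanned by subspaces $U_1, \ldots, U_m$, each of
dimension $r \geq 2$.  Take $G = (F_r)^m$ and identify $A_l^*$ with
$U_l$.  Addition defines a surjection $A^* \rightarrow E$, and we let
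$B_0 \leq A$ be the annihilator of its kernel.  Then $B_0^* = E$, and
the $U_l$ are the subspaces which appear in Definition~\ref{defCrit}.

Suppose also that $\dim E = kr$ with $k \geq 2$.  A subspace of $A$ of
this dimension is $k$-surjective if and only if certain of its
Pl\"ucker coordinates are non-zero.  The $k$-surjective subspaces thus
form a dense open set, and there are rational ones arbitrarily near
$B_0$.  If $B_0$ is critical, Theorems~\ref{thmVS}
and~\ref{thmLower} therefore provide, for each $d$, a group $K_B$ of
type $\mc{F}_k$ with $\delta_{K_B}(n) \succeq n^d$ and $G/K_B \cong
\Z^{(m-k)r}$.  By Theorem~\ref{thmUpper}(i), applied to $B$, this
group has a polynomial isoperimetric function.

Given a bilinear relation on $E$, call a subspace a \emph{clique} if
any two of its elements are related.  By bilinearity it is enough to
check this on a spanning set.

For part (ii) of the theorem, let $E = \R^{2k}$ and let the $U_l$ be
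the $k(2k-1)$ coordinate planes.  Any two basis vectors lie in a
common $U_l$, so $B_0$ is critical.

For part (i), choose vectors $v_1, \ldots, v_5$ which span $\R^4$ and
sum to zero.  Let $E = \bigwedge^2 \R^4$ and $U_l = v_l \wedge \R^4$.
Here $m = 5$, $r = 3$ and $k = 2$, so the quotient is $\Z^9$.  The
following lemma says that $B_0$ is critical.

\begin{lem} \label{lemFive}
  If $U_1, \ldots, U_5$ are cliques for a bilinear relation $\sim$ on
  $E$, then $E$ is a clique.
\end{lem}

\begin{proof}
  Write $e_{ij} = v_i \wedge v_j$ and $U(v) = v \wedge \R^4$, and call
  $v$ \emph{good} if $U(v)$ is a clique.  If $v$ and $v'$ are good and
  linearly independent, then $v \wedge v'$ is related to every element
  of $U(v) + U(v')$.  That is,
  \begin{equation} \label{eqnPerp}
    \xi \wedge v \wedge v' = 0 \quad \Longrightarrow \quad \xi \sim v
    \wedge v'.
  \end{equation}

  We first show that $v = v_1 + v_2$ is good.  It lies in the span $H$
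  of $v_3, v_4, v_5$.  The subspace $\bigwedge^2 H$ is a clique,
  because any two of $e_{34}, e_{45}, e_{53}$ lie in a common $U_l$.
  Since $\R^4 = H \oplus \R v_1$, the space $U(v)$ is spanned by the
  clique $v \wedge H$ together with $e_{12}$.  Moreover $e_{12}$ is
  related to all of $U_1 + U_2 \supseteq U(v)$.  So $v$ is good, and
  by symmetry so is every $v_i + v_j$.

  Now put $\xi = e_{12} + e_{34}$.  Its wedge product with each of
  $e_{13}$, $e_{24}$ and
  \[(v_1 + v_4) \wedge (v_2 + v_3) = e_{12} - e_{34} + e_{13} -
  e_{24}\]
  is zero.  By \eqref{eqnPerp} it is related to all three, and hence
  to $e_{12} - e_{34}$.  Since $\xi \sim \xi$ we deduce that $\xi \sim
  e_{12}$, and since $e_{12} \sim e_{12}$ that $e_{34} \sim e_{12}$.
  By symmetry, any two of the $e_{ij}$ with disjoint index sets are
  related.  Those with a common index lie in a common $U_l$.  As the
  $e_{ij}$ span $E$, the lemma follows.
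\end{proof}

This finishes the proof of Theorem~\ref{thm1}.

Theorem~\ref{thmLower} cannot be applied with four factors.  Suppose
that their ranks are $r_1 \geq \dots \geq r_4$.  A $2$-surjective
subspace has dimension at least $r_1 + r_2$, and $\binom{r_1}{2} +
3\binom{r_2}{2} < \binom{r_1 + r_2}{2}$.  So for any $B_0$ of such a
dimension there is a non-zero alternating form on $B_0^*$ which
vanishes on each $U_l$.  Orthogonality for this form is a bilinear
relation, which shows that $B_0$ is not critical.

\section{A Kernel whose Dehn Function is not an Integer Power}
\label{sec6}

We prove Theorem~\ref{thm2} by perturbing a kernel with quadratic Dehn
function.  In this section each $G_l$ has basis $a_l, b_l$, and
$\omega_l$ is the pullback to $A$ of the area form of the plane $A_l$.
A $2$-plane in $A$ is \emph{isotropic} if every $\omega_l$ vanishes on
it.

\begin{lem} \label{lemSuper}
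  If $B$ is rational and $2$-surjective and contains no isotropic
  plane, then $\delta_{K_B}(n)/n^2 \rightarrow \infty$.
\end{lem}

\begin{proof}
  In the notation of Lemma~\ref{lemTest}, it suffices to show that
  $\Area(w_n)/n^2 \rightarrow \infty$.  Suppose that this ratio is
  bounded along a subsequence.  Let $T_n$ be the integral $2$-current
  in $\R^2 \times A$ obtained by pushing $D$ forward under $(\kappa
  n)^{-1} (\sigma_1, \sigma_2, \ab) \circ u$.  Along the subsequence,
  the masses of $T_n$ and $\partial T_n$ are bounded by some $M$.  By
  the Federer--Fleming compactness theorem \cite[Theorem~27.3]{Simon},
  a further subsequence converges weakly to an integer rectifiable
  current $T$.  By Lemma~\ref{lemTest}(ii), $T$ is supported in $\R^2
  \times B$.

  Let $s_1, s_2$ be the coordinates on $\R^2$.  By
  Lemma~\ref{lemTest}(iv), $\partial T_n(s_1 \, ds_2) = \pm 1$.  The
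  supports of the $\partial T_n$ lie in a fixed ball.  Choose a smooth
  compactly supported function $\chi$, equal to $1$ on this ball, with
  $|d\chi| \leq 1/(2M)$.  Since $|s_1| \leq 1$ on the support of
  $T_n$,
  \[|T_n(\chi \, ds_1 \wedge ds_2)| = |\partial T_n(s_1 \, ds_2) -
  T_n(s_1 \, d\chi \wedge ds_2)| \geq \tfrac12.\]
  The same bound holds for $T$.  So $ds_1 \wedge ds_2$ is non-zero on
  the tangent planes of $T$ over a set $R$ of positive measure.

  The forms $\omega_l$ pull back to zero almost everywhere on $D$,
  because the map to $A_l$ factors through a tree.  So do the forms
  $(\xi_i - s_i) \, ds_1 \wedge ds_2$, by Lemma~\ref{lemTest}(iii).
  Hence $T_n$, and therefore $T$, annihilates the product of any of
  these forms with a test function.  It follows that every $\omega_l$
  vanishes on almost every tangent plane of $T$, and that almost all
  of $R$ lies in the linear subspace
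  \[Z = \{\xi_1 = s_1, \ \xi_2 = s_2\} \cap (\R^2 \times B).\]
  At almost every point of $R$ the tangent plane is then contained in
  $Z$, so $\xi_1 \wedge \xi_2$ is non-zero on it.  Its projection to
  $B$ is thus $2$-dimensional and isotropic, which is a contradiction.
\end{proof}

Now let $m = 4096$ and index the factors by the points $l$ of the grid
$\{1, \ldots, 8\}^4$.  For each line $\ell$ of the grid parallel to
the first or second axis, call $\prod_{l \in \ell} a_l$ an
\emph{$x$-generator}.  For each line $\ell$ parallel to the third or
fourth axis, call $\prod_{l \in \ell} b_l$ a \emph{$y$-generator}.  In
both cases $\ell$ is the \emph{support} of the generator.  Let $B_0
\leq A$ be spanned by the images of these $4 \cdot 8^3 = m/2$
elements.  Given $l \neq l'$, there are generators of both kinds whose
supports contain $l$ but not $l'$.  So $B_0$ is $2$-surjective.
Define $\wh{G}$ and $\wh{K}$ as in Section~\ref{sec4}.

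\begin{lem} \label{lemQuad}
  $\wh{K}$ is undistorted in $\wh{G}$, and $\delta_{\wh{K}}(n) \preceq
  n^2$.
\end{lem}

\begin{proof}
  Let $H$ be the group generated by the $x$-generators, the
  $y$-generators and the letters $c_l, c_l'$.  Let $N_l$ be the kernel
  of $\ab$ on $\wh{G}_l$.  A \emph{chart} at $l$ is a pair $(x,y)$ of
  generators, one of each kind, whose supports contain $l$.  Given a
  word $w$ representing an element of $N_l$, let $w(x,y)$ be obtained
  by substituting $x$ for $a_l$ and $y$ for $b_l$.  The two supports
  meet only at $l$, and $a_l$ and $b_l$ have exponent sum zero in $w$.
  So $w(x,y)$ represents the same element of $\wh{G}$ as $w$ does.
  Thus $H$ contains every $N_l$, and it has finite index in $\wh{K}$.
  It suffices to prove the lemma for $H$.  Fix a finite presentation
  of $H$ on the given generators.

  A \emph{syllable} is a power of an $x$-generator, a power of a
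  $y$-generator, or a word $w(x,y)$ as above.  We call the last kind
  an \emph{$l$-syllable}.  A \emph{normal form} is a product of one
  $l$-syllable for each $l$, followed by one power of each
  $x$-generator and then one power of each $y$-generator.  An element
  of $H$ of length $n$ in $\wh{G}$ has a normal form of length $O(n)$:
  choose the powers so as to match its image in $A$, and note that
  what remains lies in $\prod N_l$.  Hence $H$ is undistorted.

  Each of the following moves, applied to syllables of length $O(n)$,
  has area $O(n^2)$.

  \textbf{Move 1.}  \emph{Change the chart of an $l$-syllable.}  Let
  $(x,y)$ and $(x',y)$ be charts at $l$.  Then $z = x^{-1} x'$
  commutes with $x$, $y$, $c_l$ and $c'_l$.  In $w(x',y)$ replace each
  $x'$ by $xz$ and collect the occurrences of $z^{\pm1}$, which
  cancel.  The generator $y$ is changed in the same way.

  \textbf{Move 2.}  \emph{Commute an $l$-syllable with an
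  $l'$-syllable, where $l \neq l'$.}  Choose a coordinate in which $l$
  and $l'$ differ, and pass to charts whose lines are not parallel to
  that axis.  The letters of one syllable then commute with those of
  the other.

  \textbf{Move 3.}  \emph{Replace $g^p \, w(x,y) \, g^{-p}$ by an
  $l$-syllable, where $g$ is an $x$- or $y$-generator.}  Suppose that
  $g$ is an $x$-generator; the other case is symmetric.  If its
  support contains $l$, pass to the chart $(g,y)$, after which the
  whole word is an $l$-syllable.  If not, its support misses one of
  the two lines through $l$ parallel to the third and fourth axes.  In
  a chart using that line, $g$ commutes with every letter of the
  syllable.

  \textbf{Move 4.}  \emph{Interchange $y^q$ and $x^p$, creating at
  most one $l$-syllable.}  If the supports are disjoint then $x$ and
  $y$ commute.  If they meet at $l$ then $y^q x^p y^{-q} x^{-p}$ is an
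  $l$-syllable.

  The $x$-generators commute with one another, as do the
  $y$-generators.  So a product of boundedly many syllables of length
  $O(n)$ can be converted to a normal form of length $O(n)$ at a cost
  of $O(n^2)$.  Suppose that the product is null-homotopic.  Applying
  $\ab$ shows that the $x$-part and the $y$-part of the normal form
  are null-homotopic.  They have area $O(n^2)$, being words in
  finitely generated abelian groups.  Each $l$-syllable is then freely
  trivial.

  In particular, a triangle whose sides are normal forms of length
  $O(n)$ has area $O(n^2)$.  We conclude by bisection, as in
  \cite{CF}: a loop of length $n$ is cut into at most $2^i$ such
  triangles of size $O(2^{-i} n)$ for each $i$, together with $O(n)$
  bigons of bounded size.  The total area is $O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
  A basis of an isotropic plane is a $2 \times 2m$ matrix made up of
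  $m$ singular $2 \times 2$ blocks.  So the isotropic planes form a
  compact algebraic set of dimension at most $3m - 4$.  Among the
  subspaces of dimension $\dim B_0$, those containing a given plane
  have codimension $2(2m - \dim B_0) \geq 3m$.  Hence the subspaces
  which contain an isotropic plane form a closed semialgebraic set of
  positive codimension.  Its complement is open and dense, and so
  contains rational $2$-surjective subspaces $B$ arbitrarily near
  $B_0$.  For these, $\delta_{K_B}(n)/n^2 \rightarrow \infty$ by
  Lemma~\ref{lemSuper}.  If $B$ is near enough to $B_0$, then
  $\delta_{K_B}(n) \preceq n^{2+\epsilon}$ by Lemma~\ref{lemQuad} and
  Theorem~\ref{thmUpper}(ii).
\end{proof}

\end{document}
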